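\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\low}{\operatorname{low}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ab}{\vert\,\vert}

\begin{document}

\title{Base change and stable packets for the discrete series of $p$-adic
unitary groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The theorem proved here is M{\oe}glin's description of base change and of the
stable packets of discrete series for quasi-split $p$-adic unitary groups
\cite{M07}. She gave a second proof in \cite{M14}. The theorem is also part of
Mok's classification \cite{Mok}, which follows Arthur's global method and goes
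much further. Only the proof below is new.

Like the earlier proofs, ours starts from the general theory of the transfer of
elliptic characters, which holds for every twisted reductive group and is now
published \cite{A96,MW16}. That theory provides an isomorphism between two
spaces of characters. It does not say where a given character goes, and this is
the problem to be solved.

Let $E/F$ be a quadratic extension of $p$-adic fields, and let $\omega$ be a
character of $E^*$ extending the quadratic character of $F^*$ attached to $E$.
Put $\theta(g)=J\,{}^t\bar g^{-1}J^{-1}$ on $GL(n,E)$, with $J$ antidiagonal
with alternating entries $\pm1$. The fixed points of $\theta$ form the
quasi-split unitary group $U_n$. The elliptic endoscopic data of
$\tilde G_n=GL(n,E)\theta$ are indexed by the ordered pairs $(n_1,n_2)$ of sum
$n$, with group $U_{n_1}\times U_{n_2}$. Our conventions for them are in
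\ref{decomposition}.

Let $\Delta$ be the set of $\theta$-invariant discrete series of all the groups
$GL(m,E)$, $m\geq1$. Its elements are the representations
$\delta=\St(\rho,a)$, where $a\geq1$ and $\rho$ is a $\theta$-invariant
cuspidal representation of some $GL(d_\rho,E)$. The degree of $\delta$ is
$ad_\rho$. Let $L(\rho,r'_A,s)$ be the Asai--Shahidi function attached to the
Siegel parabolic subgroup of $U_{2d_\rho}$. One calls $\delta$ \emph{stable} if
$a$ is even and this function has a pole at $0$, or if $a$ is odd and it has no
pole there.

The $\theta$-discrete representations of $GL(n,E)$ are the products
$\pi(\psi)=\times_{\delta\in\psi}\delta$, where $\psi$ is a subset of $\Delta$
of total degree $n$. Through the Langlands correspondence for $GL(n)$, such a
set is a $\theta$-discrete representation of $W_E\times SL(2,\C)$, and its
cardinality $\ell(\psi)$ is the length of that representation. We call $\psi$
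stable if all its members are, and we write $e_\psi$ for the twisted character
of $\pi(\psi)$.

\begin{theorem}[{\cite[5.5, 5.7, 6.1, 7.1]{M07}}]
Let $n\geq1$, and let $\psi$ run over the subsets of $\Delta$ of degree $n$.

{\rm(i)} The character $e_\psi$ is a transfer from exactly one datum
$(n_1,n_2)$, and it is the transfer of a stable combination of discrete series.
The integer $n_1$ is the total degree of the stable members of $\psi$.

{\rm(ii)} For $\psi$ stable, let $\Theta_\psi$ be this combination and
$\Pi(\psi)$ the set of representations occurring in it. The sets $\Pi(\psi)$
partition the discrete series of $U_n$, and the $\Theta_\psi$ form a basis of
the stable elliptic characters of $U_n$. In particular, every stable
combination of members of $\Pi(\psi)$ is a multiple of $\Theta_\psi$.

{\rm(iii)} For $\psi$ stable, $\vert\Pi(\psi)\vert=2^{\ell(\psi)-1}$.
\end{theorem}

The proof rests on two observations. The first is that all ranks should be
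treated together. Transfer then identifies the span of the $e_\psi$ with
$S\otimes S$, where $S$ is the space of stable elliptic characters of all the
$U_n$. A Jacquet operator acts there as $j\otimes1+1\otimes j'$. Its square is
zero, because $\psi$ has no repetitions. Hence $j=0$ or $j'=0$, and it follows
that each $e_\psi$ is a pure tensor (Section \ref{basechange}).

The second concerns the space $V[\psi]$ of dimension $2^{\ell(\psi)-1}$ that
ordinary endoscopy attaches to $\psi$. This space is the image, under one
Jacquet operator, of \emph{all} the tempered characters of a larger unitary
group. It therefore contains the irreducible constituents of its elements. This
shows in one step that the packets consist of discrete series, are disjoint,
and have the stated size (Section \ref{packets}).

Several tools come from M{\oe}glin's work. The replacement of every
$\St(\rho,a)$ by $\St(\rho,a+2)$, followed by Jacquet modules and a count of
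degrees, is her idea \cite[5.4]{M07}, \cite[2.8]{M14}. The lemma of
\ref{cancellation} is in \cite[2.7]{M14}; see also \cite{Ja}. The lemma of
\ref{membership} is due to Waldspurger \cite[\S2]{M07}, and the normalization
in \ref{linear} is that of \cite[8.4.2]{M07}. We prove all of these here.

What we avoid is the analysis of cuspidal supports. In \cite{M07} the theorem
comes after the half-integrality and finiteness of reducibility points, the
description of strongly positive discrete series, the computation of the
extended cuspidal support of elliptic representations, and a parity theorem.
The closest earlier proof is \cite{M14}. It obtains part of (i) directly, but
the extended cuspidal support is still its invariant of packets, and it uses
the doubling method for the parity. None of these steps is needed here. The
theorem is proved by the end of \ref{poles}. The characterization of packets by
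extended cuspidal support and the classification of cuspidal representations
are then deduced from it, in \ref{support} and Section \ref{cuspidal}. As in
\cite{M07,M14}, the coefficients of $\Theta_\psi$ are not computed.

\section{Definitions}

\subsection{Linear groups and twisted characters\label{linear}}

Induction and Jacquet modules are normalized, and $\ab$ means
$\vert\det\vert_E$. The letter $\sigma$ denotes an irreducible cuspidal
representation of some $GL(d,E)$. Its exponent is the real number $x$ such that
$\sigma\ab^{-x}$ is unitary. For a representation $\lambda$ of a linear group,
$\Jac_\sigma\lambda$ is the coefficient of $\sigma$ in the semisimplified
Jacquet module whose first block is $GL(d,E)$. We put
$\lambda^\theta=\lambda\circ\theta$.

An essentially square-integrable $\lambda$ corresponds to a segment of cuspidal
representations \cite{Ze}. Let $\tp\lambda$ be the one of largest exponent. Then
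$\Jac_\sigma\lambda=0$ unless $\sigma=\tp\lambda$, and in that case
$\Jac_\sigma$ removes $\sigma$ from the segment. A unitary discrete series is
determined by its top. For $\delta=\St(\rho,a)$ we have
$\tp\delta=\rho\ab^{(a-1)/2}$, and we put
\[
\delta^+=\St(\rho,a+2),\qquad \delta^-=\St(\rho,a-2)\quad(a\geq2).
\]
If $a=2$, then $\delta^-$ is empty and is omitted from formulas.

We use additive notation for finite multisets $\varphi$ in $\Delta$. The
representation $\pi(\varphi)$ is irreducible and generic. Fix Whittaker
characters by means of an additive character of $E$ that factors through the
trace; they are $\theta$-invariant. Let $\theta$ act on $\pi(\varphi)$ so as to
fix the Whittaker functional, and let $e_\varphi$ be the resulting character of
$\tilde G_n$.

If $\pi$ carries an action of $\theta$, so does
$\lambda\otimes\pi\otimes\lambda^\theta$, by exchange of the outer factors.
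This defines twisted induction $e\mapsto\lambda\rtimes e$. We write
$\Jac^\theta_\sigma e$ for the coefficient of
$\sigma\otimes\,\cdot\,\otimes\sigma^\theta$ in the twisted Jacquet module with
blocks $(d,n-2d,d)$.

\begin{lemma}
One has $e_{\varphi+2\delta}=\delta\rtimes e_\varphi$. If $\psi$ is a set, then
\begin{equation}\label{jacGL}
\Jac^\theta_\sigma e_\psi=
\begin{cases}
e_{\psi-\delta+\delta^-}&\text{if $\sigma=\tp\delta$ with $\delta\in\psi$
not cuspidal,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
\end{lemma}

By the geometric lemma, a constituent
$\sigma\otimes\pi'\otimes\sigma^\theta$ of the Jacquet module of $\pi(\psi)$
takes $\sigma$ from the top of a member of $\psi$ and $\sigma^\theta$ from the
bottom of a member. Both conditions single out the same $\delta$, which
therefore cannot be cuspidal. When $\delta$ exists there is exactly one such
constituent, and $\pi'=\pi(\psi-\delta+\delta^-)$.

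It remains to check the signs. If $\lambda$ and $\pi'$ are irreducible and
generic, then $\lambda\times\pi'\times\lambda^\theta$ has a unique Whittaker
functional up to a scalar, given by the Jacquet integral. Since $\theta$
preserves the standard pinning, it fixes the standard representative of the
Weyl element in that integral. So $\theta$ fixes this functional if it fixes
that of $\pi'$. Taking $\lambda=\delta$ gives the first assertion. Taking
$\lambda=\sigma$ shows that the embedding
$\pi(\psi)\hookrightarrow\sigma\times\pi'\times\sigma^\theta$, which is unique
up to a scalar, commutes with $\theta$. Frobenius reciprocity then gives
\eqref{jacGL}.\qed

\subsection{Elliptic representations\label{elliptic}}

Let $R=\oplus_{n\geq0}R_n$, where $R_n$ is the complex span of the irreducible
characters of $U_n$. Thus $R_0=\C\,1$. A \emph{constituent} of $X\in R$ is an
irreducible representation whose coefficient in $X$ is not zero.

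Put $\chi_n=1$ for $n$ even and $\chi_n=\omega$ for $n$ odd. We write
$\lambda\rtimes\tau$ for the representation of $U_n$ induced from
$\chi_n^{-1}\lambda\otimes\tau$. Likewise $\Jac_\sigma X$ is the coefficient of
$\chi_n^{-1}\sigma$ in the Jacquet module of $X\in R_n$ for
$GL(d,E)\times U_{n-2d}$; it is zero if $n<2d$. The geometric lemma gives
\cite[\S\S1, 15]{MT}
\begin{equation}\label{geometric}
\Jac_\sigma(\lambda\rtimes X)=\lambda\rtimes\Jac_\sigma X
+(\Jac_\sigma\lambda)\rtimes X+(\Jac_\sigma\lambda^\theta)\rtimes X .
\end{equation}

Let $V\subset R$ be the span of Arthur's elliptic tempered characters, and let
$S\subset V$ be the subspace of stable elements. The twisted analogue of $V$ is
the space $T$ with basis the $e_\psi$, where $\psi$ runs over the finite subsets
of $\Delta$. These three spaces are graded by $n$ and equal $\C$ in degree $0$.
We use the following standard facts (\cite{Ka,A93}, and \cite{MW18} in the
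twisted case).

\begin{itemize}
\item[(a)] Restriction to the regular elliptic elements is injective on $V$ and
on $T$, and it kills properly induced characters. Each $X\in R$ has the same
restriction as a unique element $p(X)$ of $V$.
\item[(b)] The tempered part of $R$ is spanned by the elements
$\lambda_1\times\dots\times\lambda_k\rtimes v$, where $k\geq0$, $v\in V$, and
the $\lambda_i$ are unitary discrete series.
\item[(c)] An irreducible character lies in $V$ if and only if it is a discrete
series.
\end{itemize}

For (c), recall that the generators of $V$ other than the discrete series are
attached to non-trivial elements of $R$-groups. Hence, for the form making the
irreducible characters orthonormal, $V$ is orthogonal to every representation
properly induced from a discrete series. A constituent of such a representation
is not orthogonal to it.

\subsection{Decomposition of the elliptic spaces\label{decomposition}}

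The endoscopic data are listed in \cite[2.4]{Mok}. We specify the embeddings of
$L$-groups by their effect on a pair of parameters $(\phi_1,\phi_2)$ of
$U_{n_1}\times U_{n_2}$, restricted to $W_E\times SL(2,\C)$:
\[
\chi_{n_1}\phi_1\oplus\omega\chi_{n_2}\phi_2\quad\text{for }\tilde G_n,
\qquad
\chi_n^{-1}(\chi_{n_1}\phi_1\oplus\chi_{n_2}\phi_2)\quad\text{for }U_n .
\]
For $\tilde G_n$ the pairs $(n_1,n_2)$ are ordered and the data have no outer
automorphisms. For $U_n$ they are unordered, and when $n_1=n_2$ an outer
automorphism exchanges the factors.

The characters $\chi_n$ are not written in \cite{M07}. They give the labelling
for which the rule in (i) is the same for both parities of $n$. For the
untwisted base change of $U_n$, the packet $\Pi(\psi)$ corresponds to
$\chi_n^{-1}\pi(\psi)$.

We normalize transfer factors compatibly with descent to Levi subgroups, as the
Whittaker normalization does. Concretely, once the factors are fixed for
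$n_1,n_2\leq1$, descent to the minimal Levi subgroup of
$U_{n_1}\times U_{n_2}$ fixes all the others, and descent is transitive. For
stable $u\in R_{n_1}$ and $v\in R_{n_2}$, we write $b(u\otimes v)$ for the
transfer of $u\otimes v$ to $\tilde G_n$ and $u\cdot v$ for its transfer to
$U_n$. One has $u\cdot v=v\cdot u$ and $u\cdot1=u$.

For any twisted group, transfer identifies the space of elliptic characters
with the direct sum, over the elliptic data, of the spaces of stable elliptic
characters invariant under the automorphisms of the datum. See
\cite[3.5, 6.1, 6.2]{A96} and \cite[I.4.11, XI.4]{MW16}; the fundamental lemma
assumed in \cite{A96} has since been proved. In our notation these results read
as follows.

\begin{theorem}[Arthur; M{\oe}glin and Waldspurger]
If $X\in R$ is stable, then $p(X)\in S$. The two transfers induce isomorphisms
\begin{equation}\label{iso}
b:S\otimes S\xrightarrow{\ \sim\ }T,\qquad
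\operatorname{Sym}^2S\xrightarrow{\ \sim\ }V .
\end{equation}
\end{theorem}

We also note that $u\mapsto b(u\otimes1)$ is injective on all stable elements of
$R$. Indeed, the value of $b(u\otimes1)$ at $g\theta$ is a non-zero multiple of
the value of $u$ at the norm of $g\theta$. Every $\gamma\in U_n$ is a norm:
$\gamma=g\theta(g)$ for $g=c+\bar c\gamma$, where $c\in E^*$ is chosen to make
$g$ invertible.

\subsection{Transfer and Jacquet modules\label{transfer}}

Induction and Jacquet modules preserve stability, and transfer commutes with
induction:
\begin{equation}\label{induction}
b((\lambda\rtimes u)\otimes v)=\lambda\rtimes b(u\otimes v),\qquad
(\lambda\rtimes u)\cdot v=\lambda\rtimes(u\cdot v).
\end{equation}

There is also a general formula for the Jacquet module, relative to a Levi
subgroup $M$, of a transfer from a datum $H$. It is the sum of the transfers to
$M$ of the Jacquet modules on $H$, with one term for each Galois-fixed double
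coset in $W_M^\theta\backslash W^\theta/W_H$. See \cite[Theorem 5.6]{Hi} for
ordinary endoscopy, and \cite[Appendix C]{Xu1}, \cite[Appendix A]{Xu2} for
twisted endoscopy.

In both of our cases, for $M$ with first block $GL(d,E)$, the terms are indexed
by the decompositions $d=d_1+d_2$ with $2d_i\leq n_i$. The corresponding Levi
subgroup of $H$ is
\[
GL(d_1,E)\times U_{n_1-2d_1}\times GL(d_2,E)\times U_{n_2-2d_2}.
\]
If $d_1d_2\neq0$, the term is properly induced on $GL(d,E)$, so it does not
involve the cuspidal representation $\sigma$. The two other terms give
\begin{align}
\Jac^\theta_\sigma b(u\otimes v)&=b(\Jac_\sigma u\otimes v)
+b(u\otimes\Jac_{\omega^{-1}\sigma}v),\label{leibnizT}\\
\Jac_\sigma(u\cdot v)&=(\Jac_\sigma u)\cdot v+u\cdot(\Jac_\sigma v).
\label{leibnizV}
\end{align}

\section{Two general properties}

\subsection{Membership of a stable packet\label{membership}}

\begin{lemma}
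Every discrete series $\tau$ of $U_n$ is a constituent of an element of $S$.
\end{lemma}

Let $f$ be a pseudo-coefficient of $\tau$ \cite{Ka}. It is a cuspidal function,
and for tempered $X$ the number $X(f)$ is the coefficient of $\tau$ in $X$. By
the Plancherel formula $f(1)$ is the formal degree of $\tau$, so $f(1)\neq0$.
Evaluation at $1$ is a stable distribution \cite[\S3, Proposition 1]{Ko}.
Hence the regular stable orbital integrals of $f$ are not all zero. The stable
orbital integrals of a cuspidal function are determined by its pairing with $S$
\cite[\S\S5--6]{A96}. So $X(f)\neq0$ for some $X\in S$.\qed

\subsection{Absence of cancellation\label{cancellation}}

\begin{lemma}
Suppose that $\sigma\not\simeq\sigma^\theta$ and that $X\in R$ satisfies
$\Jac_\sigma^2X=0$. Then for each constituent $\tau$ of $X$, the representation
$\Jac_\sigma\tau$ is zero or irreducible, and the non-zero ones are pairwise
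distinct.
\end{lemma}

Let $\tau$ be irreducible, and let $k=k(\tau)$ be maximal with
$\Jac_\sigma^k\tau\neq0$. Since $\sigma$ is cuspidal, Frobenius reciprocity
gives an embedding $\tau\hookrightarrow\sigma^{\times k}\rtimes\tau'$ with
$\tau'$ irreducible. By maximality $\Jac_\sigma\tau'=0$, so \eqref{geometric}
gives
\[
\Jac_\sigma^k(\sigma^{\times k}\rtimes\tau')=k!\,\tau'.
\]
The representation $\sigma^{\times k}$ is irreducible. Each irreducible
submodule of $\sigma^{\times k}\rtimes\tau'$ therefore has
$\sigma^{\times k}\otimes\tau'$ in its Jacquet module, and already accounts for
$k!\,\tau'$. So $\tau$ is the only irreducible submodule, and
$\Jac_\sigma^k\tau=k!\,\tau'$. In particular, $k$ and $\tau'$ determine $\tau$.

Now let $k$ be the largest of the $k(\tau)$ for the constituents of $X$. Nothing
cancels in $\Jac_\sigma^kX$, so $k\leq1$, and the lemma follows.\qed

\section{Base change\label{basechange}}

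From now on we identify $T$ with $S\otimes S$ by means of $b$.

\subsection{The sign of an element of $\Delta$\label{sign}}

For $\delta\in\Delta$ define operators $j_\delta$ on $S$ and $J_\delta$ on $T$
by
\[
j_\delta=p\circ\Jac_{\tp\delta^+},\qquad
J_\delta\,e_\psi=
\begin{cases}
e_{\psi-\delta^++\delta}&\text{if $\delta^+\in\psi$ and $\delta\notin\psi$,}\\
0&\text{otherwise.}
\end{cases}
\]
By \ref{linear}, $J_\delta e_\psi$ and $\Jac^\theta_{\tp\delta^+}e_\psi$ agree
on the elliptic set: if $\psi$ contains both $\delta^+$ and $\delta$, the second
is properly induced. The norm of an elliptic element is elliptic. So restricting
\eqref{leibnizT} to the elliptic set and using \ref{elliptic}(a), we get
\[
J_\delta=j_\delta\otimes1+1\otimes j_{\omega^{-1}\delta}.
\]

\begin{lemma}
Exactly one of $j_\delta$ and $j_{\omega^{-1}\delta}$ is non-zero.
\end{lemma}

Call these operators $j$ and $j'$. They are not both zero, since
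$J_\delta e_{\{\delta^+\}}=e_{\{\delta\}}$. From the definition of $J_\delta$,
\[
0=J_\delta^2=j^2\otimes1+2\,j\otimes j'+1\otimes j'^2 .
\]
The three terms shift the bidegree by different amounts, so each of them
vanishes. Thus $j\otimes j'=0$, which forces $j=0$ or $j'=0$.\qed

\medskip
We call $\delta$ \emph{positive} if $j_\delta\neq0$; then
$J_\delta=j_\delta\otimes1$. Otherwise we call $\delta$ \emph{negative}; then
$\omega^{-1}\delta$ is positive and $J_\delta=1\otimes j_{\omega^{-1}\delta}$.
A \emph{positive set} is a finite set of positive elements. We shall see in
\ref{poles} that positive means stable.

\subsection{Inverse base change\label{inverse}}

\begin{theorem}
The space $S$ has a homogeneous basis $(\Theta_\alpha)$, indexed by the positive
sets, such that $e_\alpha=\Theta_\alpha\otimes1$. Let $\psi$ be any finite subset
of $\Delta$, let $\alpha$ be the set of its positive members, and put
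$\beta=\omega^{-1}(\psi-\alpha)$. Then $e_\psi$ is a non-zero multiple of
$\Theta_\alpha\otimes\Theta_\beta$.
\end{theorem}

List the members of $\psi$ as $\delta_i=\St(\rho_i,a_i)$ with
$a_1\leq\dots\leq a_\ell$, and put
\[
\psi^+=\{\delta_1^+,\dots,\delta_\ell^+\},\qquad
J_\psi=J_{\delta_\ell}\circ\dots\circ J_{\delta_1}.
\]
The ordering ensures that $\delta_i\neq\delta_k^+$ for $k\geq i$. This has two
consequences. First, $J_\psi e_{\psi^+}=e_\psi$. Secondly, once $J_{\delta_i}$
has introduced $\delta_i$, no later factor removes it, so the image of $J_\psi$
is spanned by elements $e_\varphi$ with $\varphi\supset\psi$. For a non-zero
graded space $W$, let $\low W$ be its non-zero component of least degree. We
have shown that
\[
\low(\im J_\psi)=\C\,e_\psi .
\]

By \ref{sign}, $J_\psi=j_\alpha\otimes j_\beta$, where $j_\alpha$ and $j_\beta$
are the corresponding ordered products of operators $j_\delta$. Therefore
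\begin{equation}\label{pure}
\C\,e_\psi=\low(\im j_\alpha)\otimes\low(\im j_\beta).
\end{equation}
Apply this first to a positive set $\alpha$. The second factor is then
$\low S=\C\,1$. So $e_\alpha=\Theta_\alpha\otimes1$, where $\Theta_\alpha$ spans
$\low(\im j_\alpha)$. Substituting in \eqref{pure} gives the assertion for any
$\psi$.

Finally, the $e_\psi$ form a bihomogeneous basis of $S\otimes S$, and those lying
in $S\otimes1$ are the ones with $\beta=\emptyset$. So the $\Theta_\alpha$ form
a basis of $S$.\qed

\medskip
Thus $e_\psi$ is a transfer from the datum $(\deg\alpha,\deg\beta)$. Restriction
to the elliptic set and \eqref{iso} show that it is not a transfer from any
other datum.

\subsection{Jacquet modules of the stable characters\label{jacstable}}

The elements $\delta$ and $\delta^+$ have the same sign. Indeed,
$e_{\{\delta\}}$ lies in $S\otimes1$ or in $1\otimes S$ according to the sign of
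$\delta$. The operator $J_\delta$ preserves both subspaces and sends
$e_{\{\delta^+\}}$ to $e_{\{\delta\}}$.

For a positive set $\alpha$ and a positive $\delta$, put
$\Theta_{\alpha+2\delta}=\delta\rtimes\Theta_\alpha$. By \eqref{induction} and
\ref{linear}, $b(\Theta_{\alpha+2\delta}\otimes1)=e_{\alpha+2\delta}$. Now
\eqref{jacGL}, \eqref{leibnizT} and the injectivity of $u\mapsto b(u\otimes1)$
give the following identity in $R$, for every positive set $\alpha$:
\begin{equation}\label{jacU}
\Jac_\sigma\Theta_\alpha=
\begin{cases}
\Theta_{\alpha-\delta+\delta^-}&\text{if $\sigma=\tp\delta$ with
$\delta\in\alpha$ not cuspidal,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\section{Stable packets and their cardinality\label{packets}}

By \eqref{iso}, the products $\Theta_\alpha\cdot\Theta_\beta$, for unordered
pairs of positive sets, form a basis of $V$. For a positive set $\psi$, let
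$V[\psi]$ be the span of the elements
\[
X_s=\Theta_s\cdot\Theta_{\psi-s},\qquad s\subset\psi .
\]
The sum of the spaces $V[\psi]$ is direct. The space $V[\psi]$ contains
$\Theta_\psi$, and it has dimension $2^{\ell(\psi)-1}$ if $\psi\neq\emptyset$.
Formulas \eqref{leibnizV} and \eqref{jacU} give two properties.

\begin{itemize}
\item[(A)] For every $\sigma$, the operator $\Jac_\sigma^2$ kills $V[\psi]$.
\item[(B)] If $\delta^+\in\psi$ and $\delta\notin\psi$, then
$\Jac_{\tp\delta^+}$ maps the basis $(X_s)$ of $V[\psi]$ bijectively onto that of
$V[\psi-\delta^++\delta]$.
\end{itemize}

\subsection{The space $V[\psi]$ as an image\label{image}}

Let $\psi$ be a positive set, ordered as in \ref{inverse}. The set $\psi^+$ is
positive by \ref{jacstable}. Let $n^+$ be its degree, and put
\[
\sigma_i=\tp\delta_i^+,\qquad
\Jac_\psi=\Jac_{\sigma_\ell}\circ\dots\circ\Jac_{\sigma_1}.
\]
By (B), $\Jac_\psi$ maps $V[\psi^+]$ onto $V[\psi]$, and each intermediate image
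is a space $V[\varphi]$ for a positive set $\varphi$.

\begin{lemma}
The operator $\Jac_\psi$ maps every tempered character of $U_{n^+}$ into
$V[\psi]$.
\end{lemma}

Consider expressions
\[
Y=\lambda_1\times\dots\times\lambda_k\rtimes(\Theta_\alpha\cdot\Theta_\beta)
\]
with the $\lambda_i$ essentially square-integrable. The \emph{list} of $Y$ is the
multiset formed by the $\lambda_i$, the $\lambda_i^\theta$, and the members of
$\alpha$ and $\beta$. The \emph{tops} of $Y$ are the tops of the members of its
list.

By \eqref{geometric}, \eqref{induction}, \eqref{leibnizV} and \eqref{jacU},
$\Jac_\sigma Y$ is zero unless $\sigma$ is a top of $Y$. It is a sum of
expressions of the same kind, in which the only possible new top is
$\sigma\ab^{-1}$. The exponents of $\sigma_1,\dots,\sigma_\ell$ do not decrease,
so a new top is never one of the later $\sigma_i$. Hence, if
$\Jac_\psi Y\neq0$, every $\sigma_i$ is a top of $Y$.

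By \ref{elliptic}(b), it is enough to treat $Y$ of degree $n^+$ with the
$\lambda_i$ unitary. Each member of the list is then determined by its top. So
if $\Jac_\psi Y\neq0$, the list contains $\psi^+$. Both have degree $n^+$, so
they are equal. The members of $\psi^+$ are distinct and $\theta$-invariant,
which excludes a pair $\lambda_i,\lambda_i^\theta$. Thus $k=0$ and
$Y\in V[\psi^+]$, so that $\Jac_\psi Y\in V[\psi]$.\qed

\subsection{The packets\label{cardinal}}

\begin{theorem}
For a positive set $\psi$, let $\Pi(\psi)$ be the set of constituents of
$\Theta_\psi$. Then $\Pi(\psi)$ consists of discrete series and is a basis of
$V[\psi]$. In particular, $\vert\Pi(\psi)\vert=2^{\ell(\psi)-1}$ for
$\psi\neq\emptyset$. Every discrete series belongs to exactly one $\Pi(\psi)$.
\end{theorem}

Let $\tau$ be a constituent of some $X\in V[\psi]$. Write $X=\Jac_\psi X^+$ with
$X^+\in V[\psi^+]$. The $\sigma_i$ have positive exponent, so by (A) the lemma of
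\ref{cancellation} applies at each of the $\ell$ steps. Hence
$\tau=\Jac_\psi\tau^+$ for a constituent $\tau^+$ of $X^+$. Since $\tau^+$ is
tempered, \ref{image} gives $\tau\in V[\psi]$.

Thus $V[\psi]$ has as a basis the set $\Pi'(\psi)$ of irreducible characters that
it contains. These are discrete series, by \ref{elliptic}(c). The sets
$\Pi'(\psi)$ are disjoint, because the sum of the $V[\psi]$ is direct. Moreover
$\Pi(\psi)\subset\Pi'(\psi)$. By \ref{membership} and \ref{inverse}, the sets
$\Pi(\psi)$ already cover the discrete series. Therefore
$\Pi(\psi)=\Pi'(\psi)$ for all $\psi$.\qed

\section{Reducibility points and $L$-functions}

\subsection{Induction from cuspidal representations\label{reducibility}}

\begin{proposition}
Let $\tau\in\Pi(\psi)$ be cuspidal, and let $\sigma$ have positive exponent. Then
$\sigma\rtimes\tau$ is reducible if and only if $\sigma=\tp\delta$ for a
positive $\delta\notin\psi$ such that $\delta^-$ is empty or belongs to $\psi$.
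In particular, the reducibility points are half-integers.
\end{proposition}

The Jacquet module of $\sigma\rtimes\tau$ has two terms, corresponding to
$\sigma$ and $\sigma^\theta$, and no subquotient of $\sigma\rtimes\tau$ is
cuspidal. By Casselman's criterion, $\sigma\rtimes\tau$ is therefore reducible
if and only if there is a discrete series $\tau_1$ with
$\Jac_\sigma\tau_1=\tau$. By \ref{cancellation} and \ref{cardinal}, this holds
if and only if $\tau$ is a constituent of $\Jac_\sigma\Theta_\varphi$ for some
positive set $\varphi$.

Now use \eqref{jacU}. A properly induced character has no cuspidal constituent,
and the packets are disjoint. So the condition is that $\sigma=\tp\delta$ and
$\varphi-\delta+\delta^-=\psi$ for some $\delta\in\varphi$. Such a $\varphi$
exists exactly under the stated conditions.\qed

\subsection{Signs and poles\label{poles}}

We use two classical results on maximal parabolic subgroups. Let $\rho$ be
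cuspidal and $\theta$-invariant. For $\tau$ cuspidal, $\rho\ab^x\rtimes\tau$ is
reducible for at most one real $x>0$ \cite{Si}. The representation
$\rho\ab^{1/2}\rtimes1$ of $U_{2d_\rho}$ is reducible if and only if
$L(\rho,r'_A,s)$ has a pole at $0$ \cite{Sh,Go}.

\begin{proposition}
An element of $\Delta$ is positive if and only if it is stable.
\end{proposition}

Apply \ref{reducibility} with $\psi=\emptyset$. It shows that $\St(\rho,2)$ is
positive if and only if $L(\rho,r'_A,s)$ has a pole at $0$. By \ref{jacstable},
it remains to prove that $\rho$ and $\St(\rho,2)$ have opposite signs.

Suppose that they have the same sign. Replacing $\rho$ by $\omega^{-1}\rho$ if
necessary, we may assume that both are positive. The packet $\Pi(\{\rho\})$ has
a single element $\tau$, which is cuspidal by \eqref{jacU}. Apply
\ref{reducibility} with $\delta=\St(\rho,2)$ and with $\delta=\St(\rho,3)$. We
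find that $\rho\ab^x\rtimes\tau$ is reducible for both $x=1/2$ and $x=1$, which
is impossible.\qed

\medskip
Together with \ref{inverse} and \ref{cardinal}, this proves the theorem of the
introduction.

\subsection{Extended cuspidal support\label{support}}

Say that $\psi$ has \emph{no gaps} if $\delta^+\in\psi$ implies $\delta\in\psi$,
for all $\delta\in\Delta$. Let $\tau_0\in\Pi(\psi_0)$ be cuspidal. It is killed
by every $\Jac_\sigma$, so $\psi_0$ has no gaps, by (B). By \ref{reducibility},
$\psi_0$ then consists of the $\St(\rho,a)$ such that $\rho\ab^x\rtimes\tau_0$
is reducible for some $x\geq1$ with $2x-1-a\in\{0,2,4,\dots\}$. So $\psi_0$ is
determined by the reducibility points of $\tau_0$.

Let $\tau$ be a subquotient of
$\sigma_1\times\dots\times\sigma_r\rtimes\tau_0$. Its \emph{extended cuspidal
support} is the sum of the cuspidal support of $\pi(\psi_0)$ and of the
$\sigma_i+\sigma_i^\theta$. By the previous paragraph, this is the definition of
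\cite[5.3, 5.4]{M07}.

\begin{proposition}
For $\psi$ stable, $\Pi(\psi)$ is the set of discrete series whose extended
cuspidal support is the cuspidal support of $\pi(\psi)$.
\end{proposition}

A tempered representation of a linear group is determined by its cuspidal
support. So it suffices to show that each $\tau\in\Pi(\psi)$ has the stated
support. We use induction on the degree; the cuspidal case is the definition.

If $\tau$ is not cuspidal, choose $\sigma$ with $\tau'=\Jac_\sigma\tau\neq0$. The
exponent of $\sigma$ is positive, by Casselman's criterion. By
\ref{cancellation} and \eqref{jacU}, $\sigma=\tp\delta$ for some
$\delta\in\psi$, and $\tau'$ is a constituent of $\Theta_{\psi'}$, where
$\psi'=\psi-\delta+\delta^-$. Either $\tau'\in\Pi(\psi')$, or $\tau'$ occurs in
$\delta^-\rtimes\tau''$ with $\tau''\in\Pi(\psi'-2\delta^-)$. In both cases the
extended support of $\tau'$ is the support of $\pi(\psi')$, by induction. Adding
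$\sigma+\sigma^\theta$ gives the result.\qed

\section{Classification of the cuspidal representations\label{cuspidal}}

This section follows the argument of \cite[\S8]{M07}, which becomes short once
\eqref{jacU} is available.

Let $\psi\neq\emptyset$ be stable. By \ref{support}, $\Pi(\psi)$ can contain
cuspidal representations only if $\psi$ has no gaps, and we assume this. The
$\theta$-fixed part of the centralizer of $\psi$ is the group $C(\psi)$ of
subsets of $\psi$ under symmetric difference, which we write multiplicatively.
The element $-\mathrm{Id}$ is the subset $\psi$, and $X_s$ depends only on the
class of $s$ in $\bar C(\psi)=C(\psi)/\{\pm\mathrm{Id}\}$. Write
\[
X_s=\sum_{\tau\in\Pi(\psi)}c(s,\tau)\,\tau .
\]
For each non-cuspidal $\delta\in\psi$ put $z_\delta=\{\delta,\delta^-\}$, which
means $\{\delta\}$ if $\delta^-$ is empty. These elements are independent in
$C(\psi)$. Let $A(\psi)$ be the subgroup that they generate, and let
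$\epsilon_{alt}$ be its character equal to $-1$ on each of them.

\begin{theorem}
For $\tau\in\Pi(\psi)$ there is a unique character $\epsilon_\tau$ of $A(\psi)$
such that
\[
c(sz,\tau)\in\epsilon_\tau(z)\,\mathbb{R}_{>0}\,c(s,\tau)
\qquad(s\in C(\psi),\ z\in A(\psi)).
\]
The representation $\tau$ is cuspidal if and only if
$\epsilon_\tau=\epsilon_{alt}$. The number of cuspidal members of $\Pi(\psi)$ is
the number of characters of $\bar C(\psi)$ that restrict to $\epsilon_{alt}$ on
$A(\psi)$.
\end{theorem}

Fix a non-cuspidal $\delta\in\psi$, and put $\sigma=\tp\delta$ and $z=z_\delta$.
For $s\subset\psi$ let $s'=s\setminus z$ and $s''=\psi\setminus(s\cup z)$.
Formulas \eqref{induction}, \eqref{leibnizV} and \eqref{jacU} give
\[
\Jac_\sigma X_s=
\begin{cases}
\Theta_{s'}\cdot\Theta_{s''}&\text{if $\vert z\vert=1$,}\\
\Theta_{s'+\delta^-}\cdot\Theta_{s''+\delta^-}
&\text{if $\vert z\vert=2$ and $\vert s\cap z\vert$ is odd,}\\
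\delta^-\rtimes(\Theta_{s'}\cdot\Theta_{s''})
&\text{if $\vert z\vert=2$ and $\vert s\cap z\vert$ is even.}
\end{cases}
\]
This depends only on the class of $s$ in $\bar C(\psi)/\langle z\rangle$.
Distinct classes give linearly independent elements. Indeed, the first two lines
are basis vectors of $V$, and the third is killed by $p$. Moreover induction by
$\delta^-$ is injective on $V[\psi-z]$, because distinct discrete series induce
to disjoint representations (Harish-Chandra).

Let $\bar C(\psi)$ act on $V[\psi]$ by translating the basis $(X_s)$. This is the
regular representation. We have just shown that the kernel of $\Jac_\sigma$ is
the $(-1)$-eigenspace of $z$. By \ref{cancellation}, this kernel is also spanned
by the $\tau\in\Pi(\psi)$ with $\Jac_\sigma\tau=0$. Every operator
$\Jac_{\sigma'}$ not attached to such a $\delta$ kills $V[\psi]$. So the cuspidal
members of $\Pi(\psi)$ span the space on which every $z_\delta$ acts by $-1$.
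This gives their number.

If $\Jac_\sigma\tau\neq0$, compare its coefficients in
$\Jac_\sigma X_s=\Jac_\sigma X_{sz}$. By \ref{cancellation} we get
$c(sz,\tau)=c(s,\tau)$.

If $\Jac_\sigma\tau=0$, then $\tau=\sum_{s\in\bar C(\psi)}d(s)X_s$ with
$d(sz)=-d(s)$. We now use the elliptic inner product. The discrete series are
orthonormal for it, so the $\Theta_\alpha$ are orthogonal. The second
isomorphism in \eqref{iso} is an isometry up to a positive constant for each
datum \cite[3.5]{A96}, so the $X_s$ are orthogonal too. Hence
$c(s,\tau)=\overline{d(s)}\,\Vert X_s\Vert^2$, and $c(sz,\tau)$ is a negative
multiple of $c(s,\tau)$.

Since $c(\emptyset,\tau)\neq0$ by \ref{cardinal}, these signs define a unique
character $\epsilon_\tau$ with the required property. It equals $-1$ at
$z_\delta$ exactly when $\Jac_{\tp\delta}\tau=0$. So $\tau$ is cuspidal if and
only if $\epsilon_\tau=\epsilon_{alt}$.\qed

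\medskip
If $\psi$ has gaps, one closes them one at a time by (B). By \ref{cancellation},
each step is a bijection of packets that preserves the coefficients
$c(s,\tau)$. This defines $A(\psi)$ and $\epsilon_\tau$ for every stable $\psi$.

\end{document}
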